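# Nonequilibrium Phase Transition in the Kinetic Ising Model: Rigorous low temperature phase boundary in presence of impurities

Claude

*Autonomous unpublished manuscript*

The dynamic phase transition of the two dimensional *site diluted* kinetic Ising model, driven by an oscillating field and updated by sequential Metropolis sweeps, is treated rigorously. At low temperature and weak dilution, dynamic order is proved for field amplitudes $h_0<2$, in units of the coupling. For $h_0>2$, apart from finitely many resonant amplitudes, the system is proved to forget its initial state, which excludes both order and a first order line there. The order parameter falls from nearly one to zero in a window around $h_0=2$ whose width vanishes with the temperature and the dilution. Both ordered states survive a static bias. The order of the transition inside the window is not determined.

## I. Introduction.

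A ferromagnet in an oscillating field may follow the field, or it may stay magnetised in one direction throughout the cycle. The change between these behaviours, known as the dynamic phase transition, has been investigated for more than three decades [1].

Tomé and de Oliveira [2] found the transition in the mean field equation of motion, together with a *tricritical point* on the phase boundary. Monte Carlo studies followed [3,4], and a discontinuous part of the boundary was reported at low temperature and large amplitude [5]. Korniss, Rikvold and Novotny [6] later attributed this part to the finite size of the lattice.

Acharyya [7] simulated the site diluted square lattice with sequential Metropolis updating. He drew projections of the phase boundary surface in the space of temperature, amplitude and dilution, and observed only continuous transitions. Akıncı et al. [8] found that dilution removes the tricritical point of the effective field approximation. Vatansever and Fytas [9] found a continuous transition in simulations with random bonds. Very recently the driven Curie–Weiss model has been analysed in detail [10].

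These conclusions rest on simulation or on mean field equations. For the randomly diluted lattice, no proof seems to be available even that an ordered phase exists.

Toom [11] proved that cellular automata which erode islands fast enough are stable against weak noise (see also [12]). Such automata remain bistable under a bias [13], and they can be imitated by specially designed periodic Hamiltonians [14]. Toom's theorem needs errors that are rare at every site, so it does not cover impurities. A vacancy is present at all times, and a group of vacancies can pin a domain wall for very long.

In this paper, both phases of the model of [7] are constructed at positive temperature and positive dilution, and the boundary between them is located at low temperature. Two facts are established for this purpose. The sweep order and the oscillating field together make the ordinary Ising dynamics an eroder. This erosion also withstands quenched vacancies, at a concentration which need not decrease as $T\to0$.

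Several ideas are borrowed. The backward paths and the three linear forms come from Toom [11], and the merging of triangles from bootstrap percolation [15]. The hierarchical treatment of noise follows Gács, and Bramson and Gray [16]. Waiting a stretched exponential time for a bad region to be cleared by chance is the device used by Klein [17] for the contact process. The only external result needed is Harris' inequality [18]: two decreasing events of independent variables are positively correlated.

Section II defines the model, section III contains the theorems and their proofs, and section IV gives a summary.

## II. The Model and the updating scheme

The Hamiltonian, on an $L\times L$ square lattice with periodic boundary conditions, is
$$H=-\sum_{\langle xy\rangle}c_xc_ys_xs_y-h(t)\sum_xc_xs_x,\qquad s_x=\pm1. \tag{1}$$
Sites are vacant ($c_x=0$) independently with probability $q$. Sweep $t=1,2,\dots$ visits each row from west to east, taking the rows from south to north. An occupied site is flipped with probability $\min\{1,e^{-2s_x(\Sigma+h(t))/T}\}$, where $\Sigma$ is the current sum of its neighbouring spins.

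Unless stated otherwise, $h(t)=h_0\cos\omega t$ with $\omega=2\pi/P$ and $P\ge20$ even. The frequency $0.0628$ of [7] corresponds to $P=100$. The magnetisation is $m(t)=L^{-2}\sum_xc_xs_x$. The dynamic order parameter $Q$ is the average of $\langle m(t)\rangle$ over one cycle, where the brackets average over impurities and thermal noise. The limit $L\to\infty$ is taken before that of long times, and bounds on $Q$ refer to all limit points.

A *point* $z=(x,t)$ stands for the update of $x$ in sweep $t$. Its four *inputs* are the last preceding updates of its neighbours. The west and south inputs belong to sweep $t$, and the east and north inputs to sweep $t-1$. This is reversed across a *seam*, that is, between the last and the first row or column. A *step* leads from $z$ to one of its inputs or to $(x,t-1)$, so it always leads to an earlier update. A *path* is a sequence of steps. Everything is extended periodically to $\mathbb Z^2$.

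The random numbers are used as follows. A gap $\gamma>0$ and reference signs $u(t)=\pm1$ will be specified. Put
$$\varepsilon=e^{-2\gamma/T},\qquad K=(4+\max|h|)/\gamma .$$
Each point carries an independent uniform number $U(z)\in[0,1]$. The outcome of the update is $u(t)$ exactly when $U(z)$ does not exceed the Metropolis probability of that outcome.

Call $z$ *noisy* if $U(z)>1-\varepsilon$, and *forced* if $U(z)\le\varepsilon^K$. Below, $K\ge1$ and $\varepsilon\le1/2$, so a forced point is not noisy. The Metropolis rule gives two facts.

**(M1)** If $u(t)(\Sigma+h(t))\ge\gamma$ and $z$ is not noisy, the outcome is $u(t)$.

**(M2)** If the old spin is $-u(t)$ and $z$ is forced, the outcome is $u(t)$.

## III. Results

Both theorems hold in the region
$$0<T\le\kappa\gamma/K,\qquad q\le\kappa K^{-66}. \tag{2}$$
The two restrictions are independent of each other.

**Theorem 1.** *Let $h(t)$ be any sequence of period $P$ such that $|h(t)|\le2-\gamma$ always, and $h(t)\ge\gamma$ in nine consecutive sweeps of each period. For every $\delta>0$ there is $\kappa=\kappa(P,\delta)>0$ such that, under (2) and starting with all spins up,*
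$$\langle m(t)\rangle\ge1-\delta$$
*for all sufficiently large $L$ and all $t\le\exp(L^{1/20})$.*

Now run all initial configurations with the same vacancies and random numbers. Let $D_L(t)$ be the mean fraction of sites whose spin after sweep $t$ is not the same in all these runs.

**Theorem 2.** *Let $h_0>2$, and suppose that $\gamma=\min_t\big||h(t)|-2\big|$ is positive. There is $\kappa=\kappa(P)>0$ such that, under (2) and for $q>0$,*
$$\lim_{t\to\infty}\limsup_{L\to\infty}D_L(t)=0 .$$
*In particular, $Q=0$ for every initial configuration.*

For the sinusoidal field, Theorem 1 applies to every $0<h_0<2$, with $\gamma=\min\{2-h_0,\,h_0\cos(8\pi/P)\}$. Theorem 2 excludes only the resonant amplitudes $2/|\cos\omega t|$. To locate the boundary, put
$$w=C\,(T^{1/2}+q^{1/66})$$
with a suitable $C=C(P,\delta)$. For small $T$ and small $q>0$, the theorems give $Q\ge1-\delta$ for $1\le h_0\le2-w$. They give $Q=0$ for every $2<h_0\le4$ at distance at least $w$ from the resonant amplitudes, the smallest of which is $2$.

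Theorem 1 also applies to the biased field $b+h_0\cos\omega t$, and to its negative, whenever $|b|<\min\{2-h_0,\,h_0\cos(8\pi/P)\}$. The up state and the down state therefore coexist over a whole interval of bias.

Both theorems are derived from one stability criterion.

### A. The stability criterion

Put $a=1/(2P)$, $r=13P+1$ and
$$f_1(x)=x_1-ax_2,\qquad f_2(x)=x_2-ax_1,\qquad f_3(x)=-(1-a)(x_1+x_2).$$
These three forms add up to zero. Distances are measured by $\|x\|=\max_i|f_i(x)|$. A lattice bond has length at most $1$. Since $|x_1|,|x_2|\le2\|x\|$, a ball of radius $R\ge1$ contains at most $25R^2$ sites.

For $z=(x,t)$ write
$$B(z;\ell,\tau)=\{(y,t'):\ \|y-x\|\le\ell,\ t-\tau\le t'\le t\}.$$
A point is *within $r$* of $z$ if both its distance and its time difference from $z$ are at most $r$. Fix a residue $t_*$ modulo $P$. Two conditions on a set $\mathcal W$ of points will be used.

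**(A)** If $t\equiv t_*$ and all points within $r$ of $z$ are forced, then $z\notin\mathcal W$.

**(B)** Suppose $z\in\mathcal W$, and no noisy point or vacancy lies within $r$ of $z$. Then for each $i=1,2,3$ a path in $\mathcal W\cap B(z;r,r)$ leads from $z$ to a point $(x',t')$ with $f_i(x'-x)\ge1$.

A *scale* is a quadruple $\Lambda=(\rho,\ell,\tau,\theta)$ with $0<\theta\le1$. The following terms refer to a given scale.

- A point $z\in\mathcal W$ is *deep* if a path in $\mathcal W$ from $z$ reaches a distance $\ge\rho$ from $x$, or a time $\le t-\tau$.
- An *$i$-move* from $z$ is a path in $\mathcal W\cap B(z;\ell,\tau)$ from $z$ to a deep point $(x',t')$ with $f_i(x'-x)\ge\theta\ell$.
- The point $z$ is *good* if it has moves of all three types in **every** set $\mathcal W$ which obeys (A) and (B) throughout $B(z;2\ell,2\tau)$ and in which $z$ is deep. Otherwise $z$ is *bad*.

Goodness depends only on the vacancies and random numbers within $r$ of $B(z;2\ell,2\tau)$. All our scales have $\ell,\tau\ge r$. Given the vacancies, goodness is thus independent at points which are more than $6\ell$ apart in space or more than $4\tau$ apart in time. It is also a decreasing event of the numbers $U$, because lowering them only adds constraints on $\mathcal W$.

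**Proposition.** *There is $C_0=C_0(P)$ with the following property. Let $\ell_0\ge C_0K^2$ be an integer, $\varepsilon\le e^{-6\sqrt{\ell_0}}$ and $q\le\ell_0^{-33}$. Put $\eta=\varepsilon^{1/(2\sqrt{\ell_0})}\le e^{-3}$. Define scales $\Lambda_k$ by $\rho_0=0$, $\theta_0=1/(2r)$ and*
$$\ell_{k+1}=\ell_k^{10},\qquad \rho_{k+1}=\ell_k^{9},\qquad \tau_k=\eta^{-\ell_k^{3/10}},\qquad \theta_{k+1}=\theta_k-8/\ell_k .$$
*Let $\mathcal W$ be a random $L$-periodic set of points with $t\ge1$ which obeys (A) and (B) everywhere. If $13\ell_k\le L$ and $t\le\exp(L^{1/20})$, then*
$$\Pr\big((x,t)\text{ is }\Lambda_k\text{-deep}\big)\le2/\ell_k .$$

The hypotheses follow from (2) by taking $\ell_0$ of order $K^2$ and $\kappa$ small. Every point of $\mathcal W$ is $\Lambda_0$-deep.

The proof needs two deterministic lemmas. A *triangle* is a set $\Delta=\{y\in\mathbb R^2: f_i(y)\le b_i,\ i=1,2,3\}$, and its size is $|\Delta|=b_1+b_2+b_3$. Its diameter is at most $|\Delta|$. A ball of radius $R$ lies in a triangle of size $3R$.

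Suppose $y\in\Delta$, $y'\in\Delta'$ and $\|y-y'\|\le g$. Then
$$\max(b_i,b_i')-f_i(y)\le[b_i-f_i(y)]+[b'_i-f_i(y')]+g .$$
Summing over $i$ shows that both triangles lie in one of size at most $|\Delta|+|\Delta'|+3g$.

Given at most $N$ centres, enclose the ball of radius $6\ell$ about each in a triangle. Merge triangles until all are more than $2\ell$ apart. The resulting family $\mathcal T$ is called an *$\ell$-cover*. It satisfies
$$\sum_{\Delta\in\mathcal T}(|\Delta|+3\ell)\le J:=27N\ell ,$$
and $J$ is called its *loss*.

Fix $i$, and start from a deep point whose site is outside $\mathcal T$. The *walk* is the following sequence of moves, whose end points, together with the starting point, are called *stops*. At a site $y$ farther than $\ell$ from every triangle, make an $i$-move. Otherwise $y$ is *near* exactly one triangle; choose $j$ with $f_j(y)>b_j$ for that triangle and make a $j$-move. The walk can be continued as long as its stops are good. It never repeats a point, since steps lead to earlier updates.

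**Lemma 1.** *All stops are outside $\mathcal T$. If the stop at $y$ precedes the stop at $y'$, then*
$$f_i(y'-y)\ge\theta\|y'-y\|-2J. \tag{3}$$

*Proof.* A move has length at most $\ell$. A move from a site near $\Delta$ increases the form $f_j$ that already exceeds $b_j$, and it cannot reach another triangle. A move from any other site cannot reach a triangle at all. This proves the first claim.

Now go through the stops from $y$ to $y'$. On meeting a stop near $\Delta$, jump to the stop which follows the last one near $\Delta$, or to $y'$ if that comes first. Each triangle causes at most one jump, of length at most $|\Delta|+3\ell$. So $y'-y$ is a sum of $i$-moves and of jumps of total length at most $J$. Each $i$-move $v$ has $f_i(v)\ge\theta\|v\|$, which gives (3). ∎

The second lemma passes to a larger scale. Coarse moves are used while waiting, and fine moves are used to get past the impurities once they have been cleared.

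**Lemma 2.** *Let $\Lambda,\tilde\Lambda,\Lambda'$ be scales with $\rho\le\tilde\rho$, $\ell\le\tilde\ell$, $\tau\le\tilde\tau$, $\theta\ge\tilde\theta$ and $\theta\ell\ge3$. Let $\mathcal T$ be an $\ell$-cover of at most $\nu$ centres and $\tilde{\mathcal T}$ an $\tilde\ell$-cover, with losses $J$ and $\tilde J$. Assume that each triangle of $\mathcal T$ lies in one of $\tilde{\mathcal T}$, and that*
$$10(\tilde\rho+\tilde\ell+J+\tilde J)\le\rho'\le\ell'/10,\qquad \tau'\ge2\tilde\tau,\qquad \theta'=\tilde\theta-4\rho'/\ell'.$$
*Let $G\ge\max(\tilde\tau,\ell'\tau)$ be an integer and $\Omega=B(z;\ell',\tau')$. Then $z=(x,t)$ is $\Lambda'$-good if both of the following hold.*

*(i) Every $\tilde\Lambda$-bad point of $\Omega$ has its site in $\tilde{\mathcal T}$.*

*(ii) There are times $t_j=t_0-jG$, $0\le j\le\nu+2$, in $[t-\tau'/2,t]$ such that every $\Lambda$-bad point of $\Omega$ with time in $[t_{\nu+2},t_0]$ has its site in $\mathcal T$. If $\nu>0$, moreover, all $t_j\equiv t_*$, and all points within $r$ of $(y,t_j)$ are forced whenever $\mathrm{dist}(y,\mathcal T)\le4J/\theta$.*

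*Proof.* Let $\mathcal W$ obey (A) and (B) in $B(z;2\ell',2\tau')$. This box contains the doubled $\Lambda$- and $\tilde\Lambda$-boxes of all points of $\Omega$. Let $z$ be $\Lambda'$-deep, and fix $i$.

Follow a path which shows that $z$ is deep, until it first reaches distance $\ge\rho'/2$ or time $t_0$. Every point of this initial piece is $\tilde\Lambda$-deep, because the path goes on to distance $\rho'$ or to time $t-\tau'$. There are two cases.

If the piece ends at time $t_0$, its end point lies outside $\mathcal T$ by (A).

Otherwise it has travelled farther than $\tilde J$, so it contains a point outside $\tilde{\mathcal T}$. From that point run the $\tilde\Lambda$-walk, as (i) permits. End it when a stop is farther than $\ell'-\tilde\ell$ from $x$, or has time $\le t_0$.

Unless the distance $\ell'-\tilde\ell$ has already been exceeded, both cases give a $\Lambda$-deep point outside $\mathcal T$ with time in $[t_1,t_0]$. From there run the $\Lambda$-walk, as (ii) permits. End it when a stop is farther than $\ell'-\tilde\ell$ from $x$, or has time below $t_{\nu+2}$.

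We claim that this walk exceeds the distance $\ell'-\tilde\ell$. If not, it passes through all the $\nu+1$ time intervals $(t_{j+1},t_j)$, $1\le j\le\nu+1$.

Suppose that stops $y$ and $y''$, in two different intervals, are near the same triangle. Between them the path passes one of the times $t_j$. By (A) it is then farther than $4J/\theta$ from $\mathcal T$. Some intermediate stop $y'$ is therefore farther than $4J/\theta-2\ell$ from both $y$ and $y''$. Two applications of (3) give
$$f_i(y''-y)\ge8J-4\ell-4J>J .$$
This is impossible, since $\|y''-y\|\le J$.

Each triangle is thus approached in at most one interval, and some interval contains no stop near any triangle. In that interval the walk makes at least $G/\tau-1\ge\ell'-1$ consecutive $i$-moves. They increase $f_i$ by at least $3(\ell'-1)>2\ell'$, which is impossible within distance $\ell'$ of $x$. The claim follows.

We have built a path in $\mathcal W\cap\Omega$ from $z$ to a site $y$ with $\|y-x\|>\ell'-\tilde\ell$. It consists of an initial piece, which stays within $\rho'/2+1$ of $x$, and at most two walks. By (3),
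$$f_i(y-x)\ge\tilde\theta\ell'-\tilde\ell-\rho'-2-2J-2\tilde J\ge\tilde\theta\ell'-2\rho'.$$
Cut the path at its last point $(x',t')$ at distance $\ge\rho'$ from $y$. This point is $\Lambda'$-deep, and $f_i(x'-x)\ge\tilde\theta\ell'-3\rho'-1\ge\theta'\ell'$. The cut path is an $i$-move of the scale $\Lambda'$. ∎

*Proof of the Proposition.* Here $C$ denotes constants depending only on $P$. All inequalities hold for large $C_0$, uniformly in $\eta\le e^{-3}$. In particular $\theta_k\ge1/(4r)$.

Call a site $x$ *$k$-singular* if
$$\sup_t\Pr\big((x,t)\text{ is }\Lambda_k\text{-bad}\mid\text{vacancies}\big)>\eta^{\sqrt{\ell_k}} .$$
This depends only on the vacancies within distance $3\ell_k$ of $x$. When $13\ell_k\le L$, that ball does not wrap around the lattice. For all such $k$ we show by induction that
$$\Pr(x\text{ is }k\text{-singular})\le\ell_k^{-30}. \tag{4}$$

*The first scale.* Suppose no vacancy and no noisy point lies within $r$ of $B(z;\ell_0,\ell_0)$. Applying (B) $\lfloor\ell_0/r\rfloor$ times shows that $z$ is $\Lambda_0$-good. Such a noisy point exists with probability at most $C\ell_0^3\varepsilon\le\sqrt\varepsilon=\eta^{\sqrt{\ell_0}}$. Such a vacancy exists with probability at most $C\ell_0^2q\le\ell_0^{-30}$. This proves (4) for $k=0$.

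For the induction step, write $\Lambda_k=(\rho,\ell,\tau,\theta)$ and fix the vacancies.

*Suppressing the noise.* Introduce the intermediate scale
$$\Lambda^\sharp=(\ell^7,\ \ell^8,\ \ell^{14}\tau,\ \theta-4/\ell).$$
If no $k$-singular site lies within $\ell^8$ of $x$, we claim that
$$\Pr\big((x,t)\text{ is }\Lambda^\sharp\text{-bad}\mid\text{vacancies}\big)\le\eta^{\ell^{11/2}/2}. \tag{5}$$

In $\Omega=B(z;\ell^8,\ell^{14}\tau)$ choose a maximal family of $\Lambda_k$-bad points, any two of which are more than $6\ell$ apart in space or more than $4\tau$ apart in time. The box has at most $50\ell^{30}\tau\le\eta^{-\sqrt\ell/2}$ points. By independence, the family has $\ell^5$ or more members with probability at most $(\eta^{\sqrt\ell/2})^{\ell^5}$.

Suppose it has fewer. Apply Lemma 2 with $\Lambda=\tilde\Lambda=\Lambda_k$, $\Lambda'=\Lambda^\sharp$, $\nu=0$ and $G=\lceil\ell^8\tau\rceil$. Let $\tilde{\mathcal T}$ be the $\ell$-cover of the sites of the family, so that $\tilde J\le27\ell^6$. Maximality gives (i). It also confines the times of the bad points to fewer than $\ell^5$ intervals of length $8\tau$. So $[t-\ell^{14}\tau/2,t]$ contains an interval of length $2G+2$ with no bad point, which gives (ii). This proves (5).

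*Removing the impurities.* Put $\nu=40$. Suppose that the $k$-singular sites within $2\ell^{10}$ of $x$ all lie within $6\ell$ of at most $\nu$ centres. We show that $x$ is then not $(k+1)$-singular.

Apply Lemma 2 with $\Lambda=\Lambda_k$, $\tilde\Lambda=\Lambda^\sharp$ and $\Lambda'=\Lambda_{k+1}$, so that $\tau'=\eta^{-\ell^3}$. Let $\mathcal T$ and $\tilde{\mathcal T}$ be the $\ell$-cover and the $\ell^8$-cover of the centres. Each triangle of $\mathcal T$ lies within $27\nu\ell\le6\ell^8$ of a centre, hence inside a triangle of $\tilde{\mathcal T}$. Let $G$ be a multiple of $P$ between $\ell^{14}\tau$ and $2\ell^{14}\tau$.

Sites of $\Omega$ outside $\tilde{\mathcal T}$ are farther than $\ell^8$ from every $k$-singular site. By (5), condition (i) fails with probability at most
$$50\,\ell^{20}\,\eta^{-\ell^3}\eta^{\ell^{11/2}/2}\le\tfrac12\eta^{\ell^5}.$$

For (ii), fix $t_0\equiv t_*$. Sites of $\Omega$ outside $\mathcal T$ are not $k$-singular. The requirement on bad points therefore holds with probability at least $1-C\ell^{34}\tau\eta^{\sqrt\ell}\ge1/2$.

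The remaining requirement is that at most $C\ell^2$ specified points be forced. Its probability is at least
$$\varepsilon^{CK\ell^2}=\eta^{2CK\sqrt{\ell_0}\,\ell^2}\ge\eta^{\ell^3/4},$$
where $\ell\ge\ell_0\ge C_0K^2$ has been used. Both events are decreasing. By Harris' inequality they occur together with probability at least $\frac12\eta^{\ell^3/4}$.

Values of $t_0$ spaced by $(\nu+4)G$ give independent trials, and at least $2\eta^{-3\ell^3/4}$ of them are available. Hence (ii) fails with probability at most $\exp(-\eta^{-\ell^3/2})\le\frac12\eta^{\ell^5}$. As $\ell^5=\sqrt{\ell_{k+1}}$, the site $x$ is not $(k+1)$-singular.

A $(k+1)$-singular site must thus have $41$ $k$-singular sites within $2\ell^{10}$ of it, pairwise more than $6\ell$ apart. These are singular independently. The probability is at most $(100\,\ell^{20}\ell^{-30})^{41}\le\ell^{-300}$, which proves (4).

*Conclusion.* Let $n$ be the largest index with $13\ell_n\le L$, and let $j<n$. Suppose $z$ is $\Lambda_j$-deep and all points of $B(z;\rho_{j+1},\rho_{j+1}\tau_j)$ are $\Lambda_j$-good. Repeated $1$-moves then reach distance $\rho_{j+1}$, so $z$ is $\Lambda_{j+1}$-deep. By (4),
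$$\Pr(z\text{ is }\Lambda_j\text{-deep but not }\Lambda_{j+1}\text{-deep})\le25\ell_j^{-12}+50\ell_j^{27}\tau_j\eta^{\sqrt{\ell_j}}\le1/\ell_j .$$

Since $L<13\ell_n^{10}$, a $\Lambda_n$-bad point with time in $[1,\exp(L^{1/20})]$ exists with probability at most
$$L^2\ell_n^{-30}+L^2\exp(L^{1/20})\,\eta^{\sqrt{\ell_n}}\le1/\ell_n .$$
If there is none, no point in this time range is $\Lambda_n$-deep, because the earliest such point would have a move to a still earlier one. Summing the bounds over $k\le j\le n$ gives at most $2/\ell_k$. ∎

### B. The ordered phase

Take $u(t)\equiv+1$, and let $\mathcal W$ be the set of updates with outcome $-1$. Call the nine distinguished sweeps of a period a *block*, and let $t_*$ be the last sweep of a block.

*Condition (B).* Consider an update in $\mathcal W$ which is not noisy and has four occupied neighbours. By (M1) it has at least two inputs in $\mathcal W$, and at least three if it lies in a block. A path in $\mathcal W$ can therefore be continued within any three prescribed directions, and within any two prescribed directions in a block.

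Make $13P$ steps according to the following rules.

| Form | Outside blocks | In blocks |
|---|---|---|
| $f_1$ | east, south or north | east or south |
| $f_2$ | north, west or east | north or west |
| $f_3$ | west, south or north | west or south |

The path is shorter than $L$, so it meets at most one seam of each orientation. Suppose it goes back $d$ sweeps. It then passes through at least $d/P-2$ complete blocks.

Let $n_E,n_S,n_N$ count the east, south and north steps. A north step goes back one sweep unless it crosses the seam. Between two north crossings there is a south crossing, which does go back one sweep. Hence $n_N\le d+1$.

Consider the rule for $f_1$. Passing from the last to the first sweep of a block takes eight backward steps in time, and south steps can supply at most one of them. Each complete block thus contains an east step. This gives $n_N\le P(n_E+3)$, and therefore $2Pn_E+n_S\ge10P$. The increase of $f_1$ is
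$$n_E+a(n_S-n_N)\ge a(Pn_E+n_S)-\tfrac32\ge\tfrac52-\tfrac32=1 .$$
The rule for $f_2$ is the mirror image.

Under the rule for $f_3$, a block allows at most two backward steps in time, one at each seam. No complete block is passed, so $d\le2P$ and $n_N\le3P$. The increase of $f_3$ is $(1-a)(13P-2n_N)\ge1$. This proves (B).

*Condition (A).* Some care is needed, because a Metropolis update can flip an up spin with certainty. By (M1) and (M2), a forced update in a block has outcome $-1$ only if the old spin was $+1$ and $\Sigma<0$.

Suppose that $t\equiv t_*$, all points within $r$ of $z$ are forced, and $z\in\mathcal W$. Put $M_0=\{z\}$, and let $M_{j+1}$ consist of the inputs in $\mathcal W$ of the points of $M_j$. For $j\le8$ all these points are forced and lie in the block.

Each site occurs at most once in $M_j$. To see this, let $g(k+1)-g(k)$ equal $-1$ across a seam and $+1$ otherwise. Then $2t+g(x_1)+g(x_2)$ drops by one from any point to any of its inputs. Eight lattice steps can end at only $81$ sites, so $|M_8|\le81$.

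Let $z''\in M_j$, $1\le j\le8$, be an input of $z'\in M_{j-1}$, and call $z'$ a *parent* of $z''$. The update $z''$ sees, at the site of $z'$, the old spin of $z'$, which is $+1$. Since $\Sigma<0$ at $z''$, it has at least two inputs in $\mathcal W$. It cannot have two parents, for it would then need five neighbours.

Thus $|M_1|\ge1$ and $|M_{j+1}|\ge2|M_j|$ for $1\le j\le7$. This gives $|M_8|\ge128$, a contradiction, and (A) is proved.

The Proposition with $k=0$ now yields $\langle m(t)\rangle\ge1-q-4/\ell_0$. Taking $\ell_0\ge8/\delta$ and $\kappa$ small proves Theorem 1. ∎

### C. The disordered phase

Call a sweep *strong* if $|h(t)|\ge2+\gamma$. In all other sweeps $|h(t)|\le2-\gamma$. Let $u(t)$ be the sign of the field in the last strong sweep at or before $t$, and take $t_*=0$. A spin equal to $u(t)$ is called *right*.

The following terms refer to a fixed time $t\ge P$.

- A site $x$ is *open* if all sites of $x+\{0,\dots,P\}^2$ are occupied, and none of their updates in the sweeps $t-P,\dots,t$ is noisy.
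- An occupied site is a *root* if $t\equiv0\pmod P$, and its update and those of its west and south neighbours in sweep $t$ are forced.
- A *chain* is a sequence of sites joined by west and south steps which cross no seam. It may consist of a single site.
- A site is *covered* if a chain from it ends at a root, or at an open site in the first row or column, and all earlier sites of the chain are open.

Let $\mathcal W$ consist of the points $(x,t)$, $t\ge P$, with $x$ occupied and not covered.

Condition (A) holds because roots are covered. For (B), an open site of $\mathcal W$ is not in the first row or column, and its west and south neighbours are not covered. Under the hypothesis of (B) one can therefore make $2P$ south steps, or $2P$ west steps, inside $\mathcal W$. The former increase $f_1$ and $f_3$ by at least $1$, and the latter increase $f_2$ by $1$. So the Proposition applies.

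**Lemma 3.** *Let $x$ be more than $n+P$ sites away from the seams, and let $t\ge P$. Outside an event of probability at most $(1-q^2)^n$, if $x$ is covered then its spin after sweep $t$ is right for every initial configuration.*

*Proof.* If $x$ is covered, then either a chain of fewer than $n$ steps leads through open sites to a root, or a chain of $n$ open sites starts at $x$.

In the first case $h(t)\ge2+\gamma$ and $u(t)=+1$. A forced update then has outcome $-1$ only if its old spin was $+1$ and $\Sigma\le-3$. The latter means at least three down neighbours and no up neighbour.

Suppose the root had outcome $-1$. Then its west or south neighbour had outcome $-1$ in a forced update of the same sweep. At that moment the root was still up, which is a contradiction. So the root is right. Going up the chain, each site has an up input, hence $\Sigma\ge-2$, and it is right by (M1).

For the second case, call an open site a *seed* if its west and south neighbours are both vacant. Reveal the vacancies and random numbers on successive antidiagonals, moving southwest from $x$. Whether a site is open is known once its own antidiagonal has been revealed.

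Whenever an open chain from $x$ reaches the current antidiagonal, choose one of its end points by a fixed rule. This point is a seed with conditional probability $q^2$. Outside an event of probability $(1-q^2)^n$, the second case therefore provides an open chain from $x$ to a seed.

Let $t-d$ be the last strong sweep, so that $0\le d<P$. Let $A_j$ consist of the sites $y+v$, with $y$ on this chain, $v_1,v_2\ge0$ and $v_1+v_2\le j$. Every site of $A_j$, except the seed, has a west or south neighbour in $A_j$. We show that $A_j$ is right after sweep $t-j$, for $j=d,\dots,0$, by induction along the order of updating.

In the strong sweep, each site of $A_d$ has a right input or is the seed. In both cases $u\Sigma\ge-2$, and (M1) applies.

For $j<d$, the north and east inputs of a site of $A_j$ lie in $A_{j+1}$ and are right. Its west or south input is right too, unless it is the seed. In both cases $u\Sigma\ge2$, and (M1) applies again. As $x\in A_0$, the lemma follows. ∎

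Fix $k$ and $t\ge P+\tau_k+1$. Suppose that two runs differ at $z=(x,t)$. Then they differ at a point one step from $z$, and so on, along a path leading back to time zero.

Follow this path until it first reaches distance $\ge\rho_k$ or time $\le t-\tau_k$. It stays in the box $B(z;\rho_k+1,\tau_k+1)$, and at each of its points one of the two runs is not right.

Let $x$ be far enough from the seams for Lemma 3 to apply throughout this box. Outside an event of probability $|B|(1-q^2)^n$, where $|B|$ is the number of points of the box, the path lies in $\mathcal W$. The point $z$ is then $\Lambda_k$-deep. Letting $L\to\infty$ and then $n\to\infty$ gives
$$\limsup_{L\to\infty}D_L(t)\le2/\ell_k .$$
Since $k$ is arbitrary, the first claim of Theorem 2 follows.

Finally, $h(t+P/2)=-h(t)$. The reversed spins $-s_x(t+P/2)$ therefore obey the same dynamics from another initial configuration. Hence
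$$|\langle m(t)\rangle+\langle m(t+P/2)\rangle|\le2D_L(t),$$
and $Q=0$. ∎

A transition also occurs in the plane of amplitude and dilution. The proof of (A) in part B uses only a positive field in a block and sufficiently small numbers $U$. So, for any $T,h_0>0$, a finite cluster has a positive probability in each cycle of being set all up, whatever its state. If $1-q$ is below the site percolation threshold, all clusters are finite. The initial state is then forgotten, and $Q=0$ as above. For fixed $0<h_0<2$ and low $T$, the order of Theorem 1 is thus lost at a dilution strictly between $0$ and $1$.

## IV. Summary

The site diluted kinetic Ising model with sequential Metropolis updating has been shown to possess both dynamic phases at positive temperature. The phase boundary *surface*, drawn numerically in [7], reaches the line $T=q=0$ at $h_0=2$, to within $C(T^{1/2}+q^{1/66})$. Weak dilution leaves the fall of $Q$ confined to this window. It also leaves intact the coexistence of the two ordered states under a static bias.

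The results bear on the missing tricritical behaviour. On a *finite* pure lattice with $h_0<4$, the fully magnetised state survives $t$ sweeps with probability at least $1-L^2te^{-2(4-h_0)/T}$. A low temperature simulation therefore sees order up to $h_0$ close to $4$, in line with the finite size interpretation of [6]. With impurities, pairs of vacancies act as seeds of reversal at every temperature. Theorem 2 shows that, on a large lattice and throughout the region it covers, neither order nor coexistence remains for $h_0>2$. No first order line can lie in that region.

Some questions remain open. It has not been proved that $Q$ is continuous inside the window around $h_0=2$, so a tricritical point there, or at higher temperature, is not excluded. Small neighbourhoods of the resonant amplitudes are not covered. The constants have not been optimised, and the admissible $T$ and $q$ are far below the values simulated in [7]. The proofs also use the row by row order of the sweep, and they do not apply to updates at randomly chosen sites.

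## References

[1] B. K. Chakrabarti and M. Acharyya, Rev. Mod. Phys. **71**, 847 (1999).

[2] T. Tomé and M. J. de Oliveira, Phys. Rev. A **41**, 4251 (1990).

[3] W. S. Lo and R. A. Pelcovits, Phys. Rev. A **42**, 7471 (1990).

[4] M. Acharyya and B. K. Chakrabarti, Phys. Rev. B **52**, 6550 (1995).

[5] M. Acharyya, Phys. Rev. E **59**, 218 (1999).

[6] G. Korniss, P. A. Rikvold and M. A. Novotny, Phys. Rev. E **66**, 056127 (2002).

[7] M. Acharyya, arXiv:1005.0556 (2010).

[8] Ü. Akıncı, Y. Yüksel, E. Vatansever and H. Polat, arXiv:1203.0639 (2012).

[9] E. Vatansever and N. G. Fytas, Phys. Rev. E **97**, 062146 (2018).

[10] R. Xu, F. Khodabandehlou and C. Maes, arXiv:2607.05130 (2026).

[11] A. L. Toom, in *Multicomponent Random Systems* (Dekker, 1980), p. 549.

[12] J. M. Swart, R. Szabó and C. Toninelli, J. Theor. Probab. **39**, 45 (2026).

[13] C. H. Bennett and G. Grinstein, Phys. Rev. Lett. **55**, 657 (1985).

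[14] C. Stahl, E. Lake and V. Khemani, arXiv:2607.01231 (2026).

[15] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988); P. Balister, B. Bollobás, M. Przykucki and P. Smith, Trans. Amer. Math. Soc. **368**, 7385 (2016).

[16] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986); M. Bramson and L. Gray, in *Random Walks, Brownian Motion, and Interacting Particle Systems* (Birkhäuser, 1991), p. 113.

[17] A. Klein, Ann. Probab. **22**, 1227 (1994).

[18] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
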